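\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\baselineskip=15pt

\title[Minkowski polygons and parabolic Higgs bundles]{A common normal form for Minkowski polygons and for parabolic Higgs bundles fixed by an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The map $(E,\Phi)\mapsto(E,-\Phi)$ acts on the moduli space of parabolic Higgs structures on the trivial rank two bundle over $\CP^1$, and there is a parallel involution on hyperpolygons. Biswas, Florentino, Godinho and Mandini determined the fixed points and showed that the components with $\Phi\neq0$ are spaces of polygons in Minkowski $3$-space. We give a short proof of these results. A change of frame puts the Higgs bundles, the hyperpolygons and the polygons in the same coordinates, and comparing them amounts to finding the zero of an increasing function of one real variable. The proof exhibits each of these components as the total space of a sum of copies of $\mathcal O(-1)$ over a projective space.
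\end{abstract}

\maketitle

\section{Introduction}

A parabolic structure on a holomorphic bundle over a Riemann surface consists of weighted flags in finitely many fibers. By work of Mehta and Seshadri \cite{MS}, parabolic bundles account for the unitary representations of the fundamental group of the punctured surface. Simpson \cite{Si} reached the non-unitary representations by adding a Higgs field $\Phi$ with simple poles at the punctures. In rank two, it has been known since Hitchin's paper \cite{Hi} that the real forms $\SU(2)$ and $\mathrm{SL}(2,\R)$ are detected by the involution
$$
\sigma:(E,\Phi)\longmapsto(E,-\Phi).
$$

This note concerns the sphere with $n\geq3$ marked points $x_1,\dots,x_n$. Choose weights $0\leq\beta_1(x_i)<\beta_2(x_i)<1$, and put $\alpha_i=\beta_2(x_i)-\beta_1(x_i)$. For $S\subset\{1,\dots,n\}$, with complement $S^c$, write
$$
\varepsilon_S=\sum_{i\in S}\alpha_i-\sum_{j\in S^c}\alpha_j .
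$$
As in \cite{BFGM}, we take $\alpha$ to be \emph{generic}: no $\varepsilon_S$ vanishes. The set $S$ is \emph{short} if $\varepsilon_S<0$ and \emph{long} if $\varepsilon_S>0$. The short sets with at least two elements form the collection $\mathcal S'(\alpha)$.

We denote by $\mathcal H(\beta)$ the moduli space of stable rank two parabolic Higgs bundles with these weights and with trivial underlying bundle, and by $\mathcal M_{\beta,2,0}$ its subset $\{\Phi=0\}$. Let $\mathcal Z_S\subset\mathcal H(\beta)$ consist of the pairs $(E,\Phi)$ with the following properties.
\begin{enumerate}
\item[(i)] $E$ is a direct sum $L_0\oplus L_1$ of parabolic line bundles. The weight $\beta_2(x_i)$ belongs to $L_1$ for $i\in S$ and to $L_0$ for $i\in S^c$, and $\beta_1(x_i)$ belongs to the other summand.
\item[(ii)] With the summands in the order $L_1,L_0$, the residue of $\Phi$ at $x_i$ is strictly upper triangular for $i\in S$ and strictly lower triangular for $i\in S^c$.
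\end{enumerate}

Godinho and Mandini \cite{GM1} related $\mathcal H(\beta)$ to Konno's hyperpolygon space $X(\alpha)$, whose definition is recalled in Section~\ref{sec:hyp}. There the involution is $\sigma[p,q]=[-p,q]$. The locus $\{p=0\}$ is the space $M(\alpha)$ of Euclidean polygons. Let $Z_S\subset X(\alpha)$ be the locus where the vectors $q_i$ with $i\in S$ are proportional to one another, and so are those with $i\in S^c$. Everything we say about $X(\alpha)$ and about polygons holds for all generic $\alpha\in\R_{>0}^n$.

Our aim is a simple proof of the two main theorems of Biswas, Florentino, Godinho and Mandini \cite{BFGM}. The first describes the fixed points.

\begin{theorem}\label{thm:fix}
The fixed-point sets of $\sigma$ are the disjoint unions
$$
\mathcal H(\beta)^\sigma=\mathcal M_{\beta,2,0}\sqcup\bigsqcup_{S\in\mathcal S'(\alpha)}\mathcal Z_S,
\qquad
X(\alpha)^\sigma=M(\alpha)\sqcup\bigsqcup_{S\in\mathcal S'(\alpha)}Z_S .
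$$
Each $\mathcal Z_S$ and each $Z_S$ is a connected component, and is a manifold of real dimension $2(n-3)$. It is compact exactly when $|S|=n-1$, and it is then diffeomorphic to $\CP^{n-3}$.

The set $X(\alpha)^\sigma$ has one compact component and $2^{n-1}-(n+1)$ non-compact ones. The same count holds for $\mathcal H(\beta)^\sigma$ if and only if $\sum_i\alpha_i<2$.
\end{theorem}

\begin{rem}\label{rem:weights}
In \cite{BFGM} the count for $\mathcal H(\beta)^\sigma$ is transported from $X(\alpha)$, and the inequality is not mentioned. Stability for hyperpolygons corresponds to testing only the \emph{constant} line subbundles of the trivial bundle. If $\mathcal H(\beta)$ is defined by that test, the proof below gives the count for all generic weights. With the usual definition, which tests all line subbundles, the count is false for $\sum_i\alpha_i\geq2$ (Section~\ref{sec:ex}). Only the part $\mathcal M_{\beta,2,0}$ of the fixed-point set is affected. That the comparison theorem of \cite{GM1} needs a correction has been pointed out by Fredrickson and Yae \cite[\S2]{FY}.
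\end{rem}

The second theorem involves Minkowski $3$-space. Consider closed $n$-gons whose $i$-th side is time-like of length $\alpha_i$, and points to the future for $i\in S$ and to the past for $i\in S^c$. Their moduli space $M^{|S|,|S^c|}(\alpha)$ under $\SU(1,1)$ was studied by Foth \cite{F}. We state the theorem together with the model that our proof provides.

\begin{theorem}\label{thm:mink}
Let $S\in\mathcal S'(\alpha)$. The manifolds $\mathcal Z_S$, $Z_S$ and $M^{|S|,|S^c|}(\alpha)$ are diffeomorphic to one another, and to the total space of the vector bundle
$$
\mathcal O(-1)^{\oplus(|S^c|-1)}\longrightarrow\CP^{|S|-2}.
$$
\end{theorem}

The argument of \cite{BFGM} passes from Higgs bundles to hyperpolygons by means of \cite{GM1} and of Konno's identification of the algebraic and hyper-K\"ahler quotients \cite{K2}. It then uses Konno's results on a circle action and its Morse--Bott function, and computes the isotropy weights in charts around the fixed points of that action. None of these steps is needed here. At a fixed point with $\Phi\neq0$ the flags take only two values. Once these are made the coordinate axes, a single scaling parameter remains, and the intermediate value theorem determines it (Lemma~\ref{lem:scale}). Dimension, connectedness and compactness are then read off from the model. Besides the existence of the moduli spaces as manifolds, we quote only the classical Theorem~\ref{thm:KM} on Euclidean polygons, and we use it only on the locus $\Phi=0$.

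Several ingredients come from earlier work. Hitchin \cite{Hi} described the $\mathrm{SL}(2,\R)$ components by off-diagonal Higgs fields modulo scaling, and so obtained vector bundles over symmetric products. This was extended to orbifolds and parabolic bundles in \cite{NS,BY,Mo}, and our description of $\mathcal Z_S$ is a genus zero instance of it, proved directly. The idea of examining the eigenvectors of a matrix that realizes $\sigma$ is in \cite{BFGM}, and the diffeomorphism from $Z_S$ to the polygon space that we arrive at is the one written there. A version for null polygons is in \cite{GM2}. Both \cite{F} and \cite{BFGM} move a diagonal of the polygon to the time axis. The sum $\sum_{i\in S}\sqrt{\alpha_i^2+|z_i|^2}$ occurs in Harada and Proudfoot's description of the core of $X(\alpha)$ \cite{HP}, and Lemma~\ref{lem:scale} is an elementary case of the principle of Kempf and Ness \cite{KN}. What this note adds is the observation that this one-variable case suffices for both theorems.

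\section{Hyperpolygon spaces}\label{sec:hyp}

Let $q_1,\dots,q_n$ be column vectors and $p_1,\dots,p_n$ row vectors, each with two complex entries. Impose the equations
\begin{gather}
p_iq_i=0,\qquad |q_i|^2-|p_i|^2=2\alpha_i\qquad(1\leq i\leq n),\label{eq:leg}\\
\sum_iq_ip_i=0,\qquad \sum_i(q_iq_i^*-p_i^*p_i)_0=0,\label{eq:centre}
\end{gather}
where $(\ )_0$ is the trace-free part. An element $(A,\tau)$ of $\SU(2)\times\U(1)^n$ sends $(p_i,q_i)$ to $(\tau_i^{-1}p_iA,\,A^{-1}q_i\tau_i)$. Modulo $\pm1$ this group acts freely on the solutions, which form a manifold. The quotient manifold is $X(\alpha)$ \cite{K2}.

We begin by dividing out $\U(1)^n$. A \emph{configuration} is a family $(\ell_i,N_i)_{1\le i\le n}$ of lines $\ell_i\subset\C^2$ and $2\times2$ matrices $N_i$ such that
$$
\operatorname{im}N_i\subset\ell_i\subset\ker N_i,\qquad\sum_iN_i=0 .
$$
The group $\PGL(2,\C)$ acts on configurations by $(\ell_i,N_i)\mapsto(g\ell_i,gN_ig^{-1})$. Let $R_\ell$ be the reflection equal to $1$ on $\ell$ and to $-1$ on $\ell^\perp$, and put $|N|^2=\operatorname{tr}N^*N$. Call a configuration \emph{balanced} if
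\begin{equation}\label{eq:bal}
\sum_it_iR_{\ell_i}=0,\qquad\text{where }\ t_i=\sqrt{\alpha_i^2+|N_i|^2}.
\end{equation}

\begin{lemma}\label{lem:hyp}
The assignment $\ell_i=\C q_i$, $N_i=q_ip_i$ identifies $X(\alpha)$ with the space of balanced configurations modulo $\PU(2)$. Under it, $\sigma$ changes the sign of every $N_i$.
\end{lemma}

\begin{proof}
Since $|N_i|=|p_i||q_i|$, equations \eqref{eq:leg} give
$$
|q_i|^2=t_i+\alpha_i,\qquad |p_i|^2=t_i-\alpha_i,\qquad p_i=q_i^*N_i/|q_i|^2 .
$$
Conversely, given $(\ell_i,N_i)$, choose $q_i\in\ell_i$ according to the first formula and define $p_i$ by the third. Then $q_ip_i=N_i$ and \eqref{eq:leg} holds. The choice is unique up to $\U(1)$, and locally it can be made smoothly. Finally $p_i^*\perp q_i$, so $q_iq_i^*-p_i^*p_i=t_iR_{\ell_i}+\alpha_iI$. Hence \eqref{eq:centre} becomes $\sum_iN_i=0$ together with \eqref{eq:bal}.
\end{proof}

The reflections $R_\ell$ form a sphere in the three-dimensional space of trace-free Hermitian matrices. When all $N_i$ vanish, \eqref{eq:bal} is therefore the closing condition for a Euclidean polygon with side lengths $\alpha_i$. In particular $M(\alpha)$ is compact. Set
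$$
\Omega=\big\{(\ell_1,\dots,\ell_n)\in(\CP^1)^n\ \big|\ \{i\mid\ell_i=\ell\}\text{ is short for every line }\ell\big\}.
$$

\begin{theorem}[{Kapovich--Millson \cite[\S2]{KM}}]\label{thm:KM}
For generic $\alpha$, the tuples with $\sum_i\alpha_iR_{\ell_i}=0$ lie in $\Omega$, and the inclusion induces a homeomorphism from the manifold $M(\alpha)$ onto $\Omega/\PGL(2,\C)$.
\end{theorem}

The set $\Omega$ is Zariski open in $(\CP^1)^n$. It is empty if some singleton is long, and otherwise it contains all tuples of distinct lines. So $M(\alpha)$ is empty in the first case, and is non-empty and connected in the second.

\subsection{A scaling action}

For $T\subset\{1,\dots,n\}$, let $V_T\subset\C^T$ be the subspace of vectors whose coordinates add up to zero. Fix a non-empty short set $S$. To $(z,w)\in V_S\times V_{S^c}$ we attach the configuration $c_S(z,w)$ given by
\begin{equation}\label{eq:normal}
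\begin{aligned}
\ell_i&=\C e_1,& N_i&=\begin{pmatrix}0&z_i\\0&0\end{pmatrix}&&(i\in S),\\
\ell_j&=\C e_2,& N_j&=\begin{pmatrix}0&0\\w_j&0\end{pmatrix}&&(j\in S^c).
\end{aligned}
\end{equation}
Every configuration with these lines has this form. The stabilizer of the two axes in $\PGL(2,\C)$ is the group $\C^*$ of matrices $\diag(\lambda,1)$, which acts by
$$
\lambda\cdot(z,w)=(\lambda z,\lambda^{-1}w).
$$
Put
$$
W_S=(V_S\setminus\{0\})\times V_{S^c},\qquad Y_S=W_S/\C^* .
$$
If $|S|=1$, these sets are empty. Otherwise $[z,w]\mapsto(\C z,\,z\otimes w)$ identifies $Y_S$ with the total space of $\mathcal O(-1)\otimes V_{S^c}$ over $\mathbb P(V_S)$. This is the bundle in Theorem~\ref{thm:mink}.

Since $R_{\C e_2}=-R_{\C e_1}$, the configuration $c_S(z,w)$ is balanced exactly when $(z,w)$ lies in the zero set $B_S\subset V_S\times V_{S^c}$ of the function
$$
h(z,w)=\sum_{i\in S}\sqrt{\alpha_i^2+|z_i|^2}-\sum_{j\in S^c}\sqrt{\alpha_j^2+|w_j|^2}.
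$$

\begin{lemma}\label{lem:scale}
The set $B_S$ is a smooth hypersurface in $W_S$, and the inclusion induces a diffeomorphism $B_S/\U(1)\to Y_S$.
\end{lemma}

\begin{proof}
We have $h(0,w)\leq\varepsilon_S<0$, so $B_S\subset W_S$. Fix $(z,w)\in W_S$ and consider $h(rz,r^{-1}w)$ as a function of $r>0$. Because $z\neq0$, its derivative is positive and it tends to $+\infty$ with $r$. It is negative for small $r$, since its upper limit as $r\to0$ is at most $\varepsilon_S$. It therefore has exactly one zero $r(z,w)$. By the implicit function theorem, $B_S$ is a smooth hypersurface and $r(z,w)$ is a smooth function. The map $(z,w)\mapsto r(z,w)\cdot(z,w)$ commutes with $\U(1)$ and is constant on $\R_{>0}$-orbits, so it induces the smooth inverse $Y_S\to B_S/\U(1)$.
\end{proof}

\subsection{Fixing a frame}

We shall choose a normal form three times, and the following standard fact takes care of smoothness each time. A map on a subset of a manifold is called smooth if it extends smoothly near every point. Each of our moduli spaces is a manifold $Q/G$, where $Q$ is an invariant subset of a manifold on which a Lie group $G$ acts. All we use about its smooth structure is that the projection $\pi:Q\to Q/G$ is smooth and has smooth local sections. For $X(\alpha)$, with $Q$ the set of balanced configurations, this follows from the proof of Lemma~\ref{lem:hyp}.

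\begin{lemma}\label{lem:frame}
Let $P\subset Q$ be invariant, let $H\subset G$ be a closed subgroup, and let $f:P\to G/H$ be smooth and equivariant. Suppose that the fiber $F$ over the identity coset is a manifold on which $H$ acts freely and properly. Then $F/H\to Q/G$ is a smooth embedding with image $\pi(P)$.
\end{lemma}

\begin{proof}
By equivariance, each $G$-orbit in $P$ meets $F$ in a single $H$-orbit. So $F/H\to\pi(P)$ is a smooth bijection. If $s$ and $\gamma$ are local sections of $\pi$ and of $G\to G/H$, the inverse is locally $y\mapsto[\gamma(f(s(y)))^{-1}s(y)]$, which is smooth.
\end{proof}

\section{Parabolic Higgs bundles}\label{sec:higgs}

Let $E=\CP^1\times\C^2$. A parabolic structure on $E$ is a line $\ell_i\subset\C^2$ at each $x_i$, carrying the larger weight $\beta_2(x_i)$. A Higgs field is a matrix $\Phi$ of $1$-forms, holomorphic except for simple poles at the $x_i$, whose residues satisfy $\operatorname{im}N_i\subset\ell_i\subset\ker N_i$. On $\CP^1$ a form with simple poles is determined by its residues, and the only constraint on them is that their sum be zero. Thus a parabolic Higgs structure on $E$ is the same thing as a configuration, and $\sigma$ again changes the signs of the $N_i$.

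For a line subbundle $L\subset E$, put $S_L=\{i\mid L_{x_i}=\ell_i\}$. Stability asks that each $\Phi$-invariant $L$ have smaller parabolic slope than $E$, which reads
\begin{equation}\label{eq:stab}
2\deg L+\varepsilon_{S_L}<0 .
\end{equation}
Automorphisms of $E$ are constant, so $\mathcal H(\beta)$ is the set of stable configurations modulo $\PGL(2,\C)$. It is an open subset of the complex manifold of all stable parabolic Higgs bundles with these weights \cite{K1,BY}. The quotient map is holomorphic. It has holomorphic local sections, because universal families exist locally and a family of trivial bundles on $\CP^1$ is locally trivial.

\begin{lemma}\label{lem:stable}
The configuration $c_S(z,w)$ is stable if and only if $z\neq0$.
\end{lemma}

\begin{proof}
Here $\Phi=\left(\begin{smallmatrix}0&b\\a&0\end{smallmatrix}\right)$, where $b$ has residues $z_i$ and $a$ has residues $w_j$. If $z=0$, then $b=0$, and the constant subbundle $\C e_2$ is invariant. It violates \eqref{eq:stab} because $S^c$ is long.

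Suppose that $z\neq0$ and that $L$ is invariant. Then $\Phi$ acts on $L$ by a $1$-form with at most simple poles, whose residues are eigenvalues of the nilpotent matrices $N_i$. This form is holomorphic on $\CP^1$, hence zero. So $L\subset\ker\Phi$, and $b\neq0$ forces $L=\C e_1$. This subbundle satisfies \eqref{eq:stab} because $S$ is short.
\end{proof}

\section{The involution}\label{sec:inv}

We treat the two spaces together. In the \emph{Higgs case}, $Q$ is the set of stable configurations and $G=\PGL(2,\C)$. In the \emph{hyperpolygon case}, $Q$ is the set of balanced configurations and $G=\PU(2)$. In neither case can all the lines of a configuration in $Q$ be equal. The common line would be an invariant constant subbundle violating \eqref{eq:stab}, and the sum in \eqref{eq:bal} would be a positive multiple of a reflection.

For a non-empty short set $S$, let $P_S\subset Q$ consist of the configurations in which $\ell_i$ has one value $\ell$ for all $i\in S$ and one value $\ell'$ for all $i\in S^c$. We have just seen that $\ell\neq\ell'$. In the hyperpolygon case $\pi(P_S)=Z_S$ by definition. In the Higgs case $\pi(P_S)=\mathcal Z_S$. Indeed, the constant subbundles $L_1=\ell$ and $L_0=\ell'$ satisfy (i) and (ii). Conversely, the summands in (i) are constant, since the projections onto them are holomorphic endomorphisms of the trivial bundle.

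\begin{proposition}\label{prop:model}
The sets $\mathcal Z_S$ and $Z_S$ are submanifolds diffeomorphic to $Y_S$, and each of their points is represented by some $c_S(z,w)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:frame} to $P_S$ and the map $f=(\ell,\ell')$. In the Higgs case, $f$ takes values in the space of ordered pairs of distinct lines, which is $\PGL(2,\C)/\C^*$. Its fiber over $(\C e_1,\C e_2)$ is $W_S$, by Lemma~\ref{lem:stable}. Hence $\mathcal Z_S\cong W_S/\C^*=Y_S$.

In the hyperpolygon case, \eqref{eq:bal} makes $R_{\ell'}$ a negative multiple of $R_\ell$, so that $\ell'=\ell^\perp$. Thus $f$ takes values in the space of ordered pairs of orthogonal lines, which is $\PU(2)/\U(1)$, and its fiber is $B_S$. Hence $Z_S\cong B_S/\U(1)\cong Y_S$, by Lemma~\ref{lem:scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Classes with all $N_i=0$ are fixed. So are the points of $\pi(P_S)$, since $\diag(-1,1)$ carries $c_S(z,w)$ to $c_S(-z,-w)$. Conversely, take a fixed class with some $N_k\neq0$. There is a $g\in G$ with $g\ell_i=\ell_i$ and $gN_ig^{-1}=-N_i$ for all $i$. This $g$ is not scalar, so it has at most two eigenlines. The $\ell_i$ therefore take exactly two values. They divide the indices into two parts, of which exactly one is short, so the class belongs to exactly one $\pi(P_S)$. Since $Y_S$ is empty for $|S|=1$, this $S$ lies in $\mathcal S'(\alpha)$. Since $z\neq0$ on $W_S$, no $\pi(P_S)$ meets the locus where all $N_i$ vanish. This proves the two decompositions.

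There are finitely many pieces, and each is closed, being defined by closed invariant conditions on $Q$. As $Y_S$ is connected, each $\pi(P_S)$ is a component. Moreover $Y_S$ is a complex vector bundle of rank $n-|S|-1$ over $\CP^{|S|-2}$. So it has complex dimension $n-3$, and it is compact exactly when $|S|=n-1$. In that case it equals its zero section $\{w=0\}\cong\CP^{n-3}$.

It remains to count. One set in each complementary pair is short, so there are $2^{n-1}-1$ non-empty short sets. If all singletons are short, then $\mathcal S'(\alpha)$ has $2^{n-1}-1-n$ members, none of size $n-1$, and $M(\alpha)$ is the only compact component of $X(\alpha)^\sigma$. If some $\{k\}$ is long, the other singletons lie in its complement and are short. Then $\mathcal S'(\alpha)$ has $2^{n-1}-n$ members, exactly one of size $n-1$, and $M(\alpha)$ is empty. Both cases give the stated count for $X(\alpha)^\sigma$.

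When $\Phi=0$, condition \eqref{eq:stab} for the constant subbundles says that $(\ell_i)\in\Omega$. Every other line subbundle has degree at most $-1$, and so satisfies \eqref{eq:stab} if $\sum_i\alpha_i<2$. Under this inequality (or for all weights, if only constant subbundles are tested) we obtain $\mathcal M_{\beta,2,0}=\Omega/\PGL(2,\C)\cong M(\alpha)$, and the count for $\mathcal H(\beta)^\sigma$ is the same. The necessity of the inequality is shown in Section~\ref{sec:ex}.
\end{proof}

\section{Polygons in Minkowski space}\label{sec:mink}

Write Minkowski $3$-space as $\C\times\R$, with quadratic form $\|(\zeta,t)\|^2=t^2-|\zeta|^2$. The group $\SU(1,1)$ acts through the identity component $G$ of the Lorentz group. This group is transitive on the hyperboloid $\{t^2-|\zeta|^2=1,\ t>0\}$. The stabilizer of $(0,1)$ is the circle $\U(1)$ of rotations $(\zeta,t)\mapsto(\lambda\zeta,t)$, so the hyperboloid is $G/\U(1)$.

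Let $Q$ now be the set of tuples $(u_1,\dots,u_n)$ with $\sum_iu_i=0$ and $\|u_i\|^2=\alpha_i^2$, where $u_i$ lies in the future cone for $i\in S$ and in the past cone for $i\in S^c$. When $\varepsilon_S\neq0$, this is a manifold on which $G$ acts freely and properly, and $M^{|S|,|S^c|}(\alpha)$ is the quotient manifold $Q/G$ \cite[\S2]{F}.

\begin{proof}[Proof of Theorem~\ref{thm:mink}]
A side is determined by its component in $\C$, so we may write
$$
u_i=\Big(z_i,\sqrt{\alpha_i^2+|z_i|^2}\Big)\quad(i\in S),\qquad
u_j=\Big(\overline{w_j},-\sqrt{\alpha_j^2+|w_j|^2}\Big)\quad(j\in S^c).
$$
The future cone is convex, so it contains the diagonal $d=\sum_{i\in S}u_i$. Thus $f=d/\|d\|$ is a smooth equivariant map $Q\to G/\U(1)$. The condition $f=(0,1)$ means that $\sum_{i\in S}z_i=0$. Given this, the polygon closes if and only if $\sum_{j\in S^c}w_j=0$ and $h(z,w)=0$. The fiber of $f$ is therefore $B_S$, and the rotation by $\lambda$ acts on it by $(z,w)\mapsto(\lambda z,\lambda^{-1}w)$. Lemmas~\ref{lem:frame} and~\ref{lem:scale} give
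$$
M^{|S|,|S^c|}(\alpha)\cong B_S/\U(1)\cong Y_S,
$$
and Proposition~\ref{prop:model} completes the proof.
\end{proof}

Contracting the fibers of $Y_S$ recovers the topological consequences that \cite{BFGM} obtains by Morse theory.

\begin{corollary}
For $S\in\mathcal S'(\alpha)$, each of $\mathcal Z_S$, $Z_S$ and $M^{|S|,|S^c|}(\alpha)$ deformation retracts onto a copy of $\CP^{|S|-2}$. Each is simply connected, with Poincar\'e polynomial $1+t^2+\dots+t^{2(|S|-2)}$.
\end{corollary}

\section{Two examples}\label{sec:ex}

\subsection{Four points}
For $n=4$ there are three short sets with two elements. If $S=\{1,2\}$ is one of them, then $z=(z_1,-z_1)$ with $z_1\neq0$, and $w=(w_3,-w_3)$. The function $z_1w_3=\operatorname{tr}(N_1N_3)$ is an isomorphism $Y_S\to\C$, so it is a global coordinate on $\mathcal Z_S$, on $Z_S$ and on $M^{2,2}(\alpha)$. It vanishes at the quadrilateral whose two past sides are parallel. The fourth component of $X(\alpha)^\sigma$ is $Z_T\cong\CP^1$ if there is a short set $T$ with three elements, and is $M(\alpha)$ otherwise.

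\subsection{Large weights}
Let $n\geq3$ be arbitrary and suppose that $\sum_i\alpha_i\geq2$. Since every $\alpha_i<1$, all singletons are short, so no $\mathcal Z_S$ with $S\in\mathcal S'(\alpha)$ is compact. Stability is an open condition, so $\mathcal M_{\beta,2,0}$ is an open subset of the connected manifold $\Omega/\PGL(2,\C)$.

Take the tautological subbundle $L=\mathcal O(-1)\subset\CP^1\times\C^2$, and set $\ell_i=L_{x_i}$ and $\Phi=0$. These lines are distinct, so they define a point of $\Omega$. This point is not stable, because
$$
2\deg L+\varepsilon_{S_L}=-2+\sum_i\alpha_i\geq0 .
$$
Hence $\mathcal M_{\beta,2,0}$ is a proper open subset of a connected manifold, and such a set has no compact component. So $\mathcal H(\beta)^\sigma$ has no compact component at all, which proves the last ``only if'' in Theorem~\ref{thm:fix}.

\begin{thebibliography}{BFGM}

\bibitem[BFGM]{BFGM} I. Biswas, C. Florentino, L. Godinho and A. Mandini, \emph{Polygons in Minkowski three space and parabolic Higgs bundles of rank two on $\CP^1$}, Transform. Groups \textbf{18} (2013), 995--1018; arXiv:1206.1720.

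\bibitem[BY]{BY} H. U. Boden and K. Yokogawa, \emph{Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves: I}, Internat. J. Math. \textbf{7} (1996), 573--598.

\bibitem[F]{F} P. Foth, \emph{Polygons in Minkowski space and Gelfand--Tsetlin method for pseudo-unitary groups}, J. Geom. Phys. \textbf{58} (2008), 825--832; arXiv:math/0703525.

\bibitem[FY]{FY} L. Fredrickson and A. Yae, \emph{Hyperk\"ahler degenerations from parabolic $\mathrm{SL}(2,\C)$-Higgs bundles moduli spaces on the punctured sphere to hyperpolygon spaces}, arXiv:2601.10656.

\bibitem[GM1]{GM1} L. Godinho and A. Mandini, \emph{Hyperpolygon spaces and moduli spaces of parabolic Higgs bundles}, Adv. Math. \textbf{244} (2013), 465--532; arXiv:1101.3241.

\bibitem[GM2]{GM2} L. Godinho and A. Mandini, \emph{Quasi-parabolic Higgs bundles and null hyperpolygon spaces}, arXiv:1907.01937.

\bibitem[HP]{HP} M. Harada and N. Proudfoot, \emph{Hyperpolygon spaces and their cores}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1445--1467.

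\bibitem[Hi]{Hi} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem[KM]{KM} M. Kapovich and J. J. Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. \textbf{44} (1996), 479--513.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem[K1]{K1} H. Konno, \emph{Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface}, J. Math. Soc. Japan \textbf{45} (1993), 253--276.

\bibitem[K2]{K2} H. Konno, \emph{On the cohomology ring of the hyperK\"ahler analogue of the polygon spaces}, Contemp. Math. \textbf{309}, Amer. Math. Soc., 2002, 129--149.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

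\bibitem[Mo]{Mo} G. Mondello, \emph{Topology of representation spaces of surface groups in $\mathrm{PSL}_2(\R)$ with assigned boundary monodromy and nonzero Euler number}, arXiv:1607.04634.

\bibitem[NS]{NS} B. Nasatyr and B. Steer, \emph{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{22} (1995), 595--643.

\bibitem[Si]{Si} C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\end{thebibliography}

\end{document}
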